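\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{Homotopy Fixed Points and Torsors under Semisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Harpaz and Schlank attached to a variety $X$ over a number field $K$ a set $X(hK)$ of homotopy fixed points. They showed that its adelic image cuts out the \'etale-Brauer set. Here we study which elements of $X(hK)$ itself come from rational points. We prove that P\'al's homotopy section principle holds for a smooth projective $X$ if and only if the \'etale-Brauer obstruction is sufficient for the compactified torsors under semisimple groups over the finite covers of $X$. It follows that Colliot-Th\'el\`ene's conjecture implies the principle for all rationally connected varieties. We prove the principle unconditionally for a large class of homogeneous spaces and of pencils of homogeneous spaces.

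\tableofcontents

\section{Introduction}

\subsection{Rational Points and Homotopy Fixed Points - Overview}

Let $K$ be a number field with absolute Galois group $\Gamma_K$ and ring of adeles $\A$. Throughout, $X$ is a smooth, projective, geometrically connected $K$-variety, and $\ovl X=X\otimes_K\ovl K$.

Harpaz and Schlank \cite{HS} used the action of $\Gamma_K$ on the \'etale homotopy type of $\ovl X$ to define a set $X(hK)$ and a map
$$h:X(K)\longrightarrow X(hK).$$
The target is an inverse limit of discrete sets, and we give it the limit topology. There are similar maps $h:X(K_v)\to X(hK_v)$, and localization maps $s\mapsto s_v$. We say that $s\in X(hK)$ \textbf{lies over} $(x_v)\in X(\A)$ if $s_v=h(x_v)$ for all $v$. The main theorem of \cite{HS} is the following statement:
\begin{equation}\label{e:HS}
\text{some } s \text{ lies over } (x_v)\iff (x_v)\in X(\A)^{fin,\Br}.
\end{equation}
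Here $X(\A)^{fin,\Br}$ is the \'etale-Brauer set.

Let $\Sel(X)\subseteq X(hK)$ be the set of homotopy fixed points that lie over some adelic point. It contains $h(X(K))$. Following P\'al \cite{Pal}, we say that $X$ satisfies the \textbf{homotopy section principle} if $h(X(K))$ is dense in $\Sel(X)$. P\'al related this principle to the section conjecture for curves and to the Shafarevich--Tate conjecture for abelian varieties. He also gave further examples where it holds, including generalized Ch\^atelet surfaces. By (\ref{e:HS}), it fails for Poonen's threefolds \cite{Poo}.

On its face the principle asks for more than the density of $X(K)$ in $X(\A)^{fin,\Br}$. Several homotopy fixed points may lie over one adelic point, and adelic approximation cannot distinguish them. For a rationally connected variety with $\Br(\ovl X)=0$, they are distinguished by the universal torsors of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. In general there are further contributions from the geometric Brauer groups of $X$ and of its covers, and universal torsors do not see these.

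\subsection{Our Results}

\begin{define}
Two adelic points of a variety are \textbf{real-equivalent} if at each real place they lie in the same connected component. We say that the \'etale-Brauer obstruction is \textbf{sufficient} for a smooth projective variety $W$ if each point of $W(\A)^{fin,\Br}$ is real-equivalent to a rational point.
\end{define}

By a \textbf{finite cover} of $X$ we mean a geometrically connected torsor $X'\to X$ under a finite $K$-group. Semisimple groups are connected. For a torsor $Y\to X'$, we write $Y^c$ for any smooth projective compactification of $Y$ to which the map to $X'$ extends.

Our main result translates the homotopy section principle into classical terms, as (\ref{e:HS}) does for the homotopy obstruction. It makes no assumption on the geometry of $X$.

\begin{thm}\label{t:main}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ satisfies the homotopy section principle.
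\item For every finite cover $X'\to X$ and every torsor $Y\to X'$ under a semisimple $K$-group, the \'etale-Brauer obstruction is sufficient for $Y^c$.
\end{enumerate}
\end{thm}

Colliot-Th\'el\`ene conjectured that $W(K)$ is dense in $W(\A)^{\Br}$ for every smooth projective rationally connected variety $W$ (see \cite{Wit}). This conjecture turns out to control all homotopy fixed points in $\Sel(X)$. Put $\Pi=H_2(\ovl X,\widehat\ZZ)$, so that $H^2(\ovl X,A)=\Hom(\Pi,A)$ for finite $A$ when $\ovl X$ is simply connected. Put also
$$\Sha^2(K,\Pi)=\varprojlim_n\ \ker\Big(H^2(K,\Pi/n)\to\prod_vH^2(K_v,\Pi/n)\Big).$$

\begin{thm}\label{t:rc}
Let $X$ be rationally connected. Then $\Sel(X)$ and $\Sha^2(K,\Pi)$ are finite. If Colliot-Th\'el\`ene's conjecture holds over $K$, then $h(X(K))=\Sel(X)$. More precisely, for every $(x_v)\in X(\A)^{\Br}$:
\begin{enumerate}
\item[(a)] each $s$ lying over $(x_v)$ equals $h(x)$ for rational points $x$ arbitrarily close to $(x_v)$;
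\item[(b)] on the rational points of any small enough neighbourhood of $(x_v)$, the map $h$ takes exactly $|\Sha^2(K,\Pi)|$ values.
\end{enumerate}
\end{thm}

A finite group with an outer Galois action is \textbf{supersolvable} if it has a filtration by Galois-stable normal subgroups with cyclic quotients \cite{HW2}.

\begin{thm}\label{t:uncond}
The equality $h(X(K))=\Sel(X)$ and assertions (a) and (b) hold unconditionally in the following cases.
\begin{enumerate}
\item $X$ is a compactification of a homogeneous space of a simply connected semisimple group, and the component group of the geometric stabilizer is supersolvable.
\item $K=\QQ$, and there is a morphism $X\to\PP^1$ whose non-split fibres all lie over rational points, and whose generic fibre is a compactification of a homogeneous space of a simply connected semisimple group with connected geometric stabilizer.
\end{enumerate}
\end{thm}

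The first case includes $\SL_n/H$ for every connected $H$ and every constant finite nilpotent $H$.

These results do not decide whether the homotopy obstruction is sufficient for all rationally connected varieties, or for all simply connected ones. They show that in both classes the question about individual homotopy fixed points is equivalent to that question.

The method is a form of descent. It extends the use of universal torsors in \cite{CTS}, and of $\mathrm{PGL}_n$-torsors in Harari's comparison of connected descent with the Brauer-Manin obstruction \cite{Har}. Gerbes were related to that obstruction by Douai, Emsalem and Zahnd \cite{DEZ}. Descent theorems for connected groups, such as that of Nguyen Manh Linh \cite{Lin}, lift an unobstructed adelic point to \emph{some} twist of a torsor. We need to lift it to the twist prescribed by a given homotopy fixed point, and this is the main step below. The obstruction theory in \S\ref{s:fixed} follows the pattern of \cite{HS} and \cite{Pal}. The arithmetic input for Theorem \ref{t:uncond} is due to Harpaz and Wittenberg \cite{HW1,HW2}.

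In \S\ref{s:fixed} we show that a homotopy fixed point is determined by finite covers, degree two cohomology and the real places. In \S\ref{s:gerbes} we realize degree two classes by torsors and study the Brauer groups of these torsors. Theorem \ref{t:main} is proved in \S\ref{s:equiv}. Theorems \ref{t:rc} and \ref{t:uncond} are proved in \S\ref{s:app}.

\section{Homotopy Fixed Points and Cohomology}\label{s:fixed}

In this section we collect the facts that we need from \cite{HS}, and then describe the neighbourhoods of a point in $X(hK)$. We shall often use the following property of a finite $\Gamma_K$-module $A$ (see \cite[Chapters VIII and IX]{NSW}):
\begin{equation}\label{e:real}
H^r(K,A)\to\bigoplus_{v\text{ real}}H^r(K_v,A)\quad\text{is onto for } r=1,2 \text{ and bijective for } r\geq3.
\end{equation}

\subsection{Evaluating Cohomology Classes}

For a hypercovering $\U$ of $X$, let $\X_{\U}$ be the simplicial $\Gamma_K$-set of its geometric components, made Kan as in \cite[\S2]{HS}. Let $\X_{\U,n}$ be its $n$-th Postnikov piece. These simplicial sets are connected and have finite homotopy groups. By definition,
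$$X(hK)=\varprojlim_{\U,n}\X_{\U,n}(hK),\qquad \X_{\U,n}(hK)=\pi_0\big(\X_{\U,n}^{h\Gamma_K}\big).$$
For a $\Gamma_K$-module $A$ there is a natural isomorphism \cite[\S10]{HS}
$$H^i(X,A)\cong\varinjlim_{\U}\mathbb{H}^i\big(K,\underline{\Hom}(\ZZ\X_\U,A)\big).$$
Pulling back along $s\in X(hK)$ therefore gives homomorphisms
$$s^*:H^i(X,A)\longrightarrow H^i(K,A).$$
They are natural in $X$ and in $A$, and they are the identity on constant classes. For fixed $c$, the class $s^*c$ is a locally constant function of $s$. We have $h(x)^*c=c(x)$. If $s$ lies over $(x_v)$, the restriction of $s^*c$ to $K_v$ is $c(x_v)$.

\begin{lem}\label{l:real}
Let $s$ lie over $(x_v)$ and let $x\in X(K)$.
\begin{enumerate}
\item If $x$ is real-equivalent to $(x_v)$, then $h(x)_v=s_v$ for all real $v$.
\item If $h(x)$ is close enough to $s$, then $x$ is real-equivalent to $(x_v)$.
\end{enumerate}
\end{lem}
\begin{proof}
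The map $h$ is constant on the real components of a smooth projective variety \cite[Theorem 1.2]{Pal}. This gives (1).

For (2), take $i$ large. By (\ref{e:real}) and the Hochschild--Serre spectral sequence,
$$H^i(X,\ZZ/2)=\bigoplus_{v\text{ real}}H^i(X_{K_v},\ZZ/2).$$
The summand at $v$ is $\bigoplus_pH^p(X(K_v),\ZZ/2)$ by \cite{Cox}. So there is a class $e\in H^i(X,\ZZ/2)$ whose value at a point of $X(K_v)$, for $v$ real, is non-zero exactly on the component of $x_v$. It suffices to have $h(x)^*e=s^*e$.
\end{proof}

\begin{lem}\label{l:boundary}
Let $A$ be finite, and let $c\in H^2(X,A)$ vanish on a dense open subset of $X$. Then $s^*c=0$ for all $s\in\Sel(X)$. In particular $c(x)=0$ for all $x\in X(K)$.
\end{lem}
\begin{proof}
Let $n$ kill $A$. By purity, $c$ is a sum of Gysin images of elements $a_j\in H^0(K_j,A(-1))$, where $K_j$ is the field of constants of a prime divisor $D_j$ of $X$. The element $a_j$ defines a map $\Res_{K_j/K}\mu_n\to A$. The corresponding term of $c$ is the image under this map of the class
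$$e_j\in H^2(X_{K_j},\mu_n)=H^2(X,\Res_{K_j/K}\mu_n)$$
of the geometric component of $D_j$ defined over $K_j$.

Since $e_j$ is the Chern class of a line bundle, it vanishes at every local point. Thus $s^*e_j\in\Br(K_j)[n]$ is everywhere locally trivial, and hence zero.
\end{proof}

\subsection{Finite Covers}

Let $f:X'\to X$ be a finite cover with group $G$, and let $F$ be $K$ or one of its completions. The following facts are proved in \cite[\S\S6, 9, 11]{HS}.
\begin{itemize}
\item Each $s\in X(hF)$ has a class in $H^1(F,G)$. For $s=h(x)$ it is the class of $f^{-1}(x)$. When $F=K$, one can twist $f$ so that the class of a given $s$ becomes neutral.
\item The hypercoverings $f^*\mathcal V$, with $\mathcal V$ refining the \v Cech hypercovering of $f$, are cofinal among those of $X'$. For $n\geq1$, an element of $\X_{\mathcal V,n}(hF)$ lifts to $\X_{f^*\mathcal V,n}(hF)$ exactly when its class is neutral. In that case $G(F)$ permutes its lifts transitively.
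\item If $X(hK)\neq\emptyset$, then $\pi_1(X)\to\Gamma_K$ has a section. In that case, for every $\U$ there is a finite cover $f$ with $\X_{f^*\U}$ simply connected. Twisting $f$ preserves this property.
\end{itemize}

\begin{lem}\label{l:cover}
Let $s\in X(hK)$ have neutral class in $H^1(K,G)$. Then $s$ lifts to $X'(hK)$, and any lift $s'$ has the following properties.
\begin{enumerate}
\item If $s$ lies over $(x_v)$, then $s'$ lies over a lift of $(x_v)$.
\item If $s$ is in the closure of $h(X(K))$, then $s'$ is in the closure of $h(X'(K))$.
\end{enumerate}
\end{lem}
\begin{proof}
At each level $(\mathcal V,n)$ the lifts of $s$ form a finite non-empty set. The inverse limit of these sets is non-empty.

In (1), the fibre over $x_v$ has neutral class, so it has a $K_v$-point $x'_v$. At each level, some $g\in G(K_v)$ carries $h(x'_v)$ to $s'_v$. Since $G(K_v)$ is finite, one $g$ works at all levels.

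In (2), fix a level and choose $x\in X(K)$ such that $h(x)$ agrees with $s$ at that level. Then $x$ lifts to some $x'\in X'(K)$. For a suitable $g\in G(K)$, the point $h(gx')$ agrees with $s'$ at that level.
\end{proof}

\subsection{Neighbourhoods of a Homotopy Fixed Point}

\begin{prop}\label{p:nbhd}
Let $s\in X(hK)$, let $n\geq2$, and suppose that $\X_\U$ is simply connected. Then there are a finite $\Gamma_K$-module $A$ and a class $c\in H^2(X,A)$ with $s^*c=0$ that have the following property. If $t\in X(hK)$ satisfies $t^*c=0$ and $t_v=s_v$ for all real $v$, then $t$ and $s$ have the same image in $\X_{\U,n}(hK)$.
\end{prop}
\begin{proof}
Represent $s$ by an equivariant map from a contractible simplicial $\Gamma_K$-set to $\X_{\U,n}$, and pass to the mapping cone. We may thus assume that $s$ is an actual fixed point, and we take it as base point.

Let $\mathbf Z_m$ be the Postnikov pieces of $\X_{\U,n}$ and let $\pi_m$ be its homotopy groups. The piece $\mathbf Z_1$ is contractible. The Hurewicz map identifies the fibre of $\mathbf Z_m\to\mathbf Z_{m-1}$ with the simplicial $\Gamma_K$-module $K(\pi_m,m)$. In particular, with $A=\pi_2$ we have
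$$\mathbf Z_2(hK)=H^2(K,A).$$
This bijection is given by pulling back the fundamental class. Let $c\in H^2(X,A)$ be the image of that class.

Let $\Phi_m$ be the homotopy fibre, over the base point, of
$$\mathbf Z_m^{h\Gamma_K}\longrightarrow\prod_{v\text{ real}}\mathbf Z_m^{h\Gamma_v}.$$
Homotopy fixed points preserve fibration sequences. So the fibre $\Psi_m$ of $\Phi_m\to\Phi_{m-1}$ fits in an exact sequence of groups
$$H^{m-1}(K,\pi_m)\to\bigoplus_{v\text{ real}}H^{m-1}(K_v,\pi_m)\to\pi_0\Psi_m\to H^m(K,\pi_m)\to\bigoplus_{v\text{ real}}H^m(K_v,\pi_m).$$
By (\ref{e:real}), $\Psi_m$ is connected for $m\geq3$, and $\pi_0\Phi_2=\pi_0\Psi_2$ injects into $H^2(K,A)$.

Since $t_v=s_v$ at the real places, the image of $t$ in $\mathbf Z_n(hK)$ lifts to some $u\in\pi_0\Phi_n$. Since $t^*c=0$, the image of $u$ in $\pi_0\Phi_2$ is the base point. Because the $\Psi_m$ are connected for $m\ge 3$, the same then holds in $\pi_0\Phi_m$ for $m=3,\dots,n$. This proves the claim.
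\end{proof}

\section{Gerbes and Torsors}\label{s:gerbes}

In this section we turn the condition $c(x)=0$ into the condition that $x$ lifts to a torsor. We then show how to control Brauer classes on that torsor.

\subsection{The Torsor Attached to a Gerbe}

\begin{define}
Let $A$ be a finite $\Gamma_K$-module and let $\G\to V$ be a gerbe banded by $A$. A \textbf{presentation} of $\G$ consists of:
\begin{itemize}
\item a group $\widetilde R$ that is a finite product of groups $\Res_{L/K}\SL_N$, with a central embedding $A\subseteq\widetilde R$;
\item a torsor $Y\to V$ under $R=\widetilde R/A$, with an equivalence of $A$-gerbes $[Y/\widetilde R]\simeq\G$.
\end{itemize}
\end{define}

For a presentation, $Y\to\G$ is an $\widetilde R$-torsor. This has three consequences.
\begin{enumerate}
\item[(P1)] The class of $\G$ vanishes in $H^2(Y,A)$.
\item[(P2)] For every field $F\supseteq K$, each $F$-point of $\G$ lifts to $Y(F)$, because $H^1(F,\widetilde R)=1$.
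\item[(P3)] For every finite $\Gamma_K$-module $B$, the map $H^2(\G,B)\to H^2(Y,B)$ is bijective.
\end{enumerate}
Property (P3) follows from the Leray spectral sequence, since a simply connected semisimple group over $\ovl K$ has $H^1=H^2=0$ with finite coefficients.

\begin{lem}\label{l:present}
Let $V$ be a smooth quasi-projective geometrically connected $K$-variety, or an algebraic gerbe over $K$ with linear stabilizers. Then every $A$-gerbe $\G\to V$ has a presentation.
\end{lem}
\begin{proof}
Let $n$ kill $A$. Choose a finite extension $L/K$ and characters $\chi_1,\dots,\chi_r:A_L\to\mu_n$ with trivial common kernel.

For each $\chi=\chi_i$ there is a non-zero vector bundle $E$ on $\G_L$ on which the inertia $A$ acts through $\chi$. If $V$ is a variety, this is Gabber's theorem that torsion cohomological Brauer classes are represented by Azumaya algebras \cite{dJ}. If $V$ is a gerbe, then over a finite extension of $L$ the stack $\G$ classifies a linear group in which $A$ is central. We take a non-zero finite-dimensional subrepresentation of the $\chi$-eigenspace of the regular representation and push it forward to $\G_L$.

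After taking a direct sum of copies, we may assume that the rank $N$ of $E$ is divisible by $n$. Then $A$ acts trivially on $\det E$. The bundle
$$E^{\oplus(N-1)}\oplus\big(E\otimes(\det E)^{-1}\big)$$
has trivial determinant, and $A$ still acts on it through $\chi$. Its unimodular frames form an $\SL_{N^2}$-torsor over $\G_L$.

Take the Weil restrictions of these torsors, and then their product over $i$. The result is an $\widetilde R$-torsor $Y\to\G$ on which the inertia acts through a central embedding $A\to\widetilde R$. Hence $Y\to V$ is a torsor under $\widetilde R/A$.
\end{proof}

\subsection{Brauer Classes on the Torsor}

In this subsection $\widetilde X=\varprojlim X_i$ is the limit of a tower of finite covers of $X$ such that $\widetilde X_{\ovl K}$ is simply connected. We suppose given compatible points $s_i\in X_i(hK)$ lying over compatible adelic points. These give local points $\tilde x_v\in\widetilde X(K_v)$ and maps
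$$s^*:H^2(\widetilde X,A)=\varinjlim H^2(X_i,A)\longrightarrow H^2(K,A).$$
The restriction of $s^*c$ to $K_v$ is $c(\tilde x_v)$.

Since $H^1(\widetilde X_{\ovl K},A)=0$ for finite $A$, a geometrically trivial class in $H^2(\widetilde X,A)$ is constant. For the same reason, the functor $H^2(\widetilde X_{\ovl K},-)$ is left exact on finite abelian groups. We call $c\in H^2(\widetilde X,A)$ \textbf{primitive} if its image over $\ovl K$ does not come from a proper subgroup of $A$.

\begin{lem}\label{l:primitive}
Every $c\in H^2(\widetilde X,A)$ with $s^*c=0$ is the image of a primitive class $c_0\in H^2(\widetilde X,A_0)$ with $s^*c_0=0$, for some submodule $A_0\subseteq A$.
\end{lem}
\begin{proof}
By left exactness, there is a smallest subgroup $A_0$ from which $c_{\ovl K}$ comes. It is Galois-stable. The image of $c$ in $H^2(\widetilde X,A/A_0)$ is constant and is killed by $s^*$, so it is zero. Lift $c$ to $c_1\in H^2(\widetilde X,A_0)$. The class $s^*c_1$ maps to zero in $H^2(K,A)$, so we may take $c_0=c_1-s^*c_1$.
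\end{proof}

\begin{prop}\label{p:key}
Let $c\in H^2(\widetilde X,A)$ be primitive, with $s^*c=0$. Let $\G$ be a gerbe of class $c$, and let $\widetilde Y\to\widetilde X$ be a presentation of it. Let $B$ be a finite $\Gamma_K$-module and let $b\in H^2(\widetilde Y,B)$. Then there are a class $b_0\in H^2(K,B)$ and points $y_v\in\widetilde Y(K_v)$ above $\tilde x_v$ such that
$$b(y_v)=b_0|_{K_v}\quad\text{for all } v.$$
\end{prop}
\begin{proof}
By (P3), $b$ is the pullback of the class of a $B$-gerbe $\HH\to\G$. The composite $\HH\to\widetilde X$ is a gerbe whose geometric inertia group is a central extension
$$1\to B\to H\to A\to1.$$

We first show that $H$ is abelian. Work over $\ovl K$. The band of $\HH$, together with its map to $A$, is a form of $H$ defined by a torsor under a finite group. Since $\widetilde X_{\ovl K}$ is simply connected, this band is constant. The gerbes with a given band are permuted transitively by the $H^2$ of its centre \cite[IV.3.3.3]{Gir}. So $\HH_{\ovl K}$ is the twist of the neutral $H$-gerbe by a class
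$$z\in H^2(\widetilde X_{\ovl K},Z(H)).$$
Pushing forward along $H\to A$, we see that $c_{\ovl K}$ is the image of $z$. Since $c$ is primitive, $Z(H)\to A$ is onto. As $Z(H)$ contains $B$, it follows that $Z(H)=H$.

Thus $\HH\to\widetilde X$ is banded by a finite \'etale commutative group scheme. Because $\widetilde X_{\ovl K}$ is simply connected, this group scheme comes from a $\Gamma_K$-module $A'$. We obtain an exact sequence
$$0\to B\to A'\to A\to0$$
and a class $c'=[\HH]\in H^2(\widetilde X,A')$ that lifts $c$.

The class $s^*c'$ maps to $s^*c=0$, so it is the image of some $b_0\in H^2(K,B)$. Twist $\HH\to\G$ by the constant class $-b_0$. The new gerbe $\HH_0\to\G$ pulls back to $b-b_0$ on $\widetilde Y$, and its class over $\widetilde X$ is $c'-s^*c'$. This last class vanishes at every $\tilde x_v$. Hence $\HH_0$ has a $K_v$-point above $\tilde x_v$. By (P2), the image of this point in $\G$ lifts to some $y_v\in\widetilde Y(K_v)$. By construction $b-b_0$ vanishes at $y_v$.
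\end{proof}

\section{The Equivalence of the Homotopy Section Principle and the Sufficiency of the \'Etale-Brauer Obstruction}\label{s:equiv}

In this section we prove Theorem \ref{t:main}. The implication (2)$\Rightarrow$(1) follows at once from the next proposition.

\begin{prop}\label{p:lift}
Let $s\in X(hK)$ lie over $(x_v)$, and let $\mathcal N$ be a neighbourhood of $s$. Then there are a finite cover $X'\to X$, a presentation $Y\to X'$ of a gerbe, and a point
$$(y_v)\in Y^c(\A)^{fin,\Br}$$
above $(x_v)$, with the following property. If $y\in Y^c(K)$ is real-equivalent to $(y_v)$, then its image $x\in X(K)$ satisfies $h(x)\in\mathcal N$.
\end{prop}
\begin{proof}
We may assume that $\mathcal N$ is the set of points with the same image as $s$ in some $\X_{\U,n}(hK)$, where $n\geq2$.

\emph{Step 1: the tower.} Choose a finite cover $f:X_1\to X$ with $\X_{f^*\U}$ simply connected, twisted so that $s$ lifts to some $s_1\in X_1(hK)$. Apply Proposition \ref{p:nbhd} to $s_1$, $f^*\U$ and $n$. We get a class $c\in H^2(X_1,A)$ with $s_1^*c=0$.

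The group $\pi_1(\ovl X)$ is topologically finitely generated. It therefore has open characteristic subgroups $N_2\supseteq N_3\supseteq\cdots$ that lie in $\pi_1(\ovl X_1)$ and have trivial intersection. Suppose that $X_i$ and $s_i$ have been constructed. A section of $\pi_1(X_i)\to\Gamma_K$ gives a finite cover $X_{i+1}\to X_i$ with geometric fundamental group $N_{i+1}$. Twist it so that $s_i$ lifts to some $s_{i+1}$.

Each $X_i\to X$ is geometrically connected and geometrically Galois. It is thus a torsor under its automorphism group scheme, and so a finite cover. By Lemma \ref{l:cover}(1), the $s_i$ lie over compatible lifts $(x_{i,v})$ of $(x_v)$. We are now in the setting of Proposition \ref{p:key}, with $\widetilde X=\varprojlim X_i$.

\emph{Step 2: the torsor.} Apply Lemma \ref{l:primitive} to the pullback of $c$ to $\widetilde X$. For large $i$, the resulting class $c_0$ is defined on $X'=X_i$ and maps to the pullback of $c$ there. By Lemma \ref{l:present}, a gerbe of class $c_0$ has a presentation $Y\to X'$. For $j\geq i$ put
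$$Y_j^c=Y^c\times_{X'}X_j.$$

\emph{Step 3: the adelic point.} Let $\Omega\subseteq Y^c(\A)$ be the compact set of adelic points above $(x_{i,v})$. Using the points $(x_{j,v})$, we view $\Omega$ as a subset of $Y^c_j(\A)$ for every $j\geq i$.

Take finitely many classes in $\Br(Y_j^c)$, killed by an integer $m$. Lift them to $H^2(Y_j^c,\mu_m)$ and pull them back to $\widetilde Y=Y\times_{X'}\widetilde X$. Apply Proposition \ref{p:key} with $B$ a sum of copies of $\mu_m$. It gives a point of $\Omega$ at which the local values of each of our classes are the localizations of a single element of $\Br(K)$. By the reciprocity law, this point is orthogonal to all of these classes.

Orthogonality to a Brauer class is a closed condition. By compactness, some $(y_v)\in\Omega$ is orthogonal to $\Br(Y^c_j)$ for every $j\geq i$.

The general fibre of $Y^c\to X'$ is rationally connected, so $\pi_1(\ovl{Y^c})=\pi_1(\ovl{X'})$ by \cite[Theorem 5.2]{Ko1}. Hence any torsor $W\to Y^c$ under a finite $K$-group becomes constant on some $Y_j^c$. There is then a $Y^c$-morphism from $Y_j^c$ to a twist $W^\sigma$. The image of $(y_v)$ under this morphism lies in $W^\sigma(\A)^{\Br}$. Thus $(y_v)\in Y^c(\A)^{fin,\Br}$.

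\emph{Step 4: rational points.} Let $y\in Y^c(K)$ be real-equivalent to $(y_v)$, and let $x_1$ be its image in $X_1(K)$. The pullback of $c_0$ to $Y^c$ vanishes on $Y$ by (P1). By Lemma \ref{l:boundary} it vanishes at $y$, and so $c(x_1)=0$. By Lemma \ref{l:real}(1), we have $h(x_1)_v=(s_1)_v$ at the real places. By the choice of $c$, the points $h(x_1)$ and $s_1$ agree in $\X_{f^*\U,n}(hK)$. Their images in $\X_{\U,n}(hK)$ therefore agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It remains to prove (1)$\Rightarrow$(2). Let $Y\to X'$ be a torsor under a semisimple group $G=\widetilde G/A$, where $\widetilde G$ is simply connected. Let $c\in H^2(X',A)$ be the obstruction to lifting $Y$ to a $\widetilde G$-torsor. Its pullback to $Y$ is zero.

Let $(y_v)\in Y^c(\A)^{fin,\Br}$. By (\ref{e:HS}), some $t\in Y^c(hK)$ lies over $(y_v)$. Its image $s'\in X'(hK)$ lies over the image $(x'_v)$ of $(y_v)$. By Lemma \ref{l:boundary}, applied on $Y^c$, we have $s'^*c=0$.

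By (1) and Lemma \ref{l:cover}(2), the point $s'$ is in the closure of $h(X'(K))$. Using Lemma \ref{l:real}(2), we find $x'\in X'(K)$ that is real-equivalent to $(x'_v)$ and satisfies $c(x')=0$.

Let $v$ be real. The component of $y_v$ in $Y^c(K_v)$ meets $Y(K_v)$. The map $Y(K_v)\to X'(K_v)$ is a fibre bundle over a union of components. By lifting a path, we find a point $z_v$ of the fibre $Y_{x'}(K_v)$ in the component of $y_v$.

Since $c(x')=0$, the class of $Y_{x'}$ lifts to some $\xi\in H^1(K,\widetilde G)$. At each real place, $Y_{x'}$ is trivial, so $\xi$ comes from $H^1(K_v,A)$. By (\ref{e:real}), we can change $\xi$ by an element of $H^1(K,A)$ to make it trivial at all real places. It is then trivial, by the Hasse principle for simply connected groups. Thus $Y_{x'}\cong G$.

Finally, $G(K)$ is dense in $\prod_{v\text{ real}}G(K_v)$. (See \cite[Theorems 6.6 and 7.7]{PR} for this fact and for the Hasse principle just used.) A rational point of $Y_{x'}$ close to all the $z_v$ is real-equivalent to $(y_v)$.
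\end{proof}

\section{Applications}\label{s:app}

\subsection{Rationally Connected Varieties}

Let $X$ be rationally connected. Then $\ovl X$ is simply connected, and so is every $\X_\U$. In particular $X(\A)^{fin,\Br}=X(\A)^{\Br}$.

\begin{prop}\label{p:finite}
The sets $\Sha^2(K,\Pi)$ and $\Sel(X)$ are finite. Over each $(x_v)\in X(\A)^{\Br}$ lie exactly $|\Sha^2(K,\Pi)|$ homotopy fixed points. If $x\in X(K)$ is close enough to $(x_v)$, then $h(x)$ is one of them.
\end{prop}
\begin{proof}
The module $H^2(\ovl X,\QQ/\ZZ(1))$ is an extension of the finite group $\Br(\ovl X)$ by $\Pic(\ovl X)\otimes\QQ/\ZZ$. So $\Gamma_K$ acts on it, and on its submodules $H^2(\ovl X,\mu_n)$, through a finite quotient $\Delta$. By Poitou--Tate duality and Chebotarev's theorem, $\Sha^2(K,\Pi/n)$ is dual to a subgroup of $H^1(\Delta,H^2(\ovl X,\mu_n))$. The order of this group is bounded independently of $n$. Hence $\Sha^2(K,\Pi)$ is finite.

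By (\ref{e:HS}), we may now assume that some $s$ lies over $(x_v)$. Since $s^*$ splits $H^3(K,A)\to H^3(X,A)$, the Hochschild--Serre spectral sequence gives
$$H^2(X,A)=H^2(K,A)\oplus\Hom_{\Gamma_K}(\Pi,A)$$
for finite $A$, where the second summand is $\ker s^*$. Let $c_n\in\ker s^*$ correspond to the projection $\Pi\to\Pi/n$. Every class in $\ker s^*$ is a pushforward of some $c_n$. For $t\in X(hK)$ put
$$\delta(t)=(t^*c_n)_n\in\varprojlim H^2(K,\Pi/n).$$
By Proposition \ref{p:nbhd}, a point $t$ is determined by $\delta(t)$ and by the $t_v$ with $v$ real.

The value of $c_n$ at a point of $X(K_v)$ depends only on the $R$-equivalence class of the point, because $H^2(\mathbf A^1_{K_v},A)=H^2(K_v,A)$. These classes are open and finite in number \cite{Ko2}, and for almost all $v$ there is only one \cite{KS}. So for $t\in\Sel(X)$ there are finitely many possibilities for the family of localizations of $\delta(t)$. There are also finitely many possibilities for the real $t_v$. As $\Sha^2(K,\Pi)$ is finite, so is $\Sel(X)$.

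Let $\Sigma$ be the set of $t\in X(hK)$ with $\delta(t)\in\Sha^2(K,\Pi)$ and $t_v=s_v$ for all real $v$. It contains every point lying over $(x_v)$. By the previous paragraph and Lemma \ref{l:real}(1), it also contains $h(x)$ for all rational $x$ close to $(x_v)$. The map $\delta$ is injective on $\Sigma$. It is therefore enough to show that each $\xi\in\Sha^2(K,\Pi)$ equals $\delta(t)$ for some $t$ lying over $(x_v)$.

Using $s$ as base point, identify $\X_{\U,2}(hK)$ with $H^2(K,\pi_2\X_\U)$. The images of $\xi$ under the maps $\Pi\to\pi_2\X_\U$ form a compatible family with the same localizations as $s$. By \cite[\S4]{HS}, for $n\geq2$ the map
$$\X_{\U,n}(hK)\longrightarrow\X_{\U,2}(hK)\times_{\X_{\U,2}(h\A)}\X_{\U,n}(h\A)$$
is onto. Its fibres are finite by \cite[Proposition 1.4]{HS}. So the lifts of our family that have the same localizations as $s$ form an inverse system of finite non-empty sets. Any element $t$ of its limit is as required.
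\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rc}]
The finiteness assertions are in Proposition \ref{p:finite}. Let $s$ lie over $(x_v)$, and choose a neighbourhood $\mathcal N$ with $\mathcal N\cap\Sel(X)=\{s\}$.

Apply Proposition \ref{p:lift}. Here $X'=X$, and $Y^c$ is rationally connected by the theorem of Graber, Harris and Starr. By Colliot-Th\'el\`ene's conjecture, $Y^c$ has rational points arbitrarily close to $(y_v)$. Their images $x$ are close to $(x_v)$ and satisfy $h(x)=s$. This proves (a), and hence $h(X(K))=\Sel(X)$. Assertion (b) follows from (a) and Proposition \ref{p:finite}.
\end{proof}

\subsection{Homogeneous Spaces}

The last proof used the conjecture only for varieties $Y^c$ where $Y\to X$ is a presentation of a gerbe. In the cases of Theorem \ref{t:uncond} we verify it for these varieties, using two theorems of Harpaz and Wittenberg. We say that a smooth variety satisfies (BM) if $W(K)$ is dense in $W(\A)^{\Br}$ for a smooth projective model $W$ of it. For rationally connected varieties this is a stable birational invariant \cite{Wit}.
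\begin{enumerate}
\item[(I)] A homogeneous space of a connected linear group satisfies (BM) if the component group of its geometric stabilizer is supersolvable \cite{HW2}.
\item[(II)] Let $W\to\PP^1_\QQ$ be a morphism from a smooth projective variety, with rationally connected geometric generic fibre. Suppose that all non-split fibres lie over rational points, and that all but finitely many fibres over $\PP^1(\QQ)$ satisfy (BM). Then $W$ satisfies (BM) \cite[Theorem 9.28]{HW1}.
\end{enumerate}

\begin{lem}\label{l:homog}
Let $V$ be a homogeneous space of a simply connected semisimple group $G$, and suppose that the component group of its geometric stabilizer is supersolvable. Let $Y\to V$ be a presentation of an $A$-gerbe $\G$. Then $Y$ satisfies (BM).
\end{lem}
\begin{proof}
The stack $\mathcal Q=[V/G]$ is a gerbe over $K$. Its band is the geometric stabilizer, with its outer Galois action. As in (P3), we have $H^2(\mathcal Q,A)=H^2(V,A)$. So $\G$ is the pullback of an $A$-gerbe on $\mathcal Q$.

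Choose a presentation of that gerbe by Lemma \ref{l:present}, and pull it back to $V$. We get a second presentation $Y'\to V$ of $\G$, under a group $R'$, and this one is $G$-equivariant. Thus $Y'$ is a homogeneous space of $G\times R'$ with quotient stack $\mathcal Q$. It has the same geometric stabilizer and the same outer Galois action as $V$. By (I), it satisfies (BM).

The variety $Y\times_\G Y'$ is a torsor over each of $Y$ and $Y'$, under a product of groups $\Res_{L/K}\SL_N$. Such torsors are generically trivial, and such groups are rational varieties. So $Y$ and $Y'$ are stably birational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uncond}]
In both cases $X$ is rationally connected. Let $Y\to X$ be a presentation of a gerbe. We must show that $Y^c$ satisfies (BM).

In case (1), restrict $Y$ to the homogeneous space and apply Lemma \ref{l:homog}.

In case (2), consider the composite $Y^c\to X\to\PP^1_\QQ$. Its geometric generic fibre is rationally connected. The map $Y\to X$ is smooth and surjective with geometrically connected fibres. So a fibre of $Y^c\to\PP^1_\QQ$ is split whenever the corresponding fibre of $X\to\PP^1_\QQ$ is split. The homogeneous space structure of the generic fibre of $X$ spreads out over a dense open subset of $\PP^1_\QQ$. By Lemma \ref{l:homog}, all but finitely many rational fibres of $Y^c$ satisfy (BM). Now (II) applies.
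\end{proof}

\end{document}
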